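\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Convergence for the growth-fragmentation equation]
{An elementary proof of convergence for measure solutions of the
growth-fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\k{e}biec, Doumic, Gwiazda and Wiedemann showed that rescaled measure
solutions of the growth-fragmentation equation converge to the steady profile in
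weighted total variation. We give a short proof of their theorem. One
fragmentation cancels a fixed fraction of any error that lies in a compact
range of sizes. The error cannot leave such a range, because its time average
has a density and can be compared with the steady profile. The proof uses no
entropy dissipation, weak compactness, Lyapunov function or ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a structured population is whether its distribution
forgets the initial state. For individuals that grow and divide, such as cells
or polymers, the standard linear model is the growth-fragmentation equation
\begin{equation}\label{eq:gf}
\begin{aligned}
\partial_t n(t,x)+\partial_x\bigl(g(x)n(t,x)\bigr)+B(x)n(t,x)
  &=\int_x^\infty k(x,y)B(y)n(t,y)\dd y,\\
g(0)n(t,0)=0,\qquad n(0,\cdot)&=n^0 .
\end{aligned}
\end{equation}
An individual of size $y$ grows at speed $g(y)$ and divides at rate $B(y)$, and
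$k(\cdot,y)$ gives the sizes of its fragments; see \cite{Perthame}. If
$\lambda$ is the Perron eigenvalue, with direct and dual eigenfunctions $N$ and
$\phi$, one expects $e^{-\lambda t}n(t,\cdot)$ to approach a multiple of $N$ in
the total variation norm with weight $\phi$.

For integrable data, Michel, Mischler and Perthame \cite{MMP} obtained such
results by the generalised relative entropy method. D\k{e}biec, Doumic, Gwiazda
and Wiedemann \cite{DDGW}, building on \cite{GW}, proved the convergence for
measure data. They regularise the datum and pass to the limit in the entropy
and its dissipation, using generalised Young measures and Reshetnyak's
continuity theorem. A second compactness argument then handles $t\to\infty$.

Another line of work comes from Markov processes. Doeblin's argument was
applied to renewal and neuron models in \cite{Gabriel,CY}. Harris's theorem
(see \cite{HM}) and a non-conservative version of it were applied to
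\eqref{eq:gf} in \cite{CGY} and \cite{BCGM}, respectively. The work closest to
ours is that of Ca\~nizo, Gabriel and Yolda\c{s} \cite{CGY}, which treats
certain self-similar kernels. It combines a local Doeblin bound with growth
estimates for $\phi$, a Lyapunov inequality and Harris's theorem, and obtains
an exponential rate in a stronger norm. Quasi-stationary distributions are used
in \cite{VW}, and quasi-compactness in the flat metric in \cite{DFGM}. There
are also general theorems in which an invariant probability takes the place of
the Lyapunov function, such as Doob's theorem (see \cite{KS}) and, for
densities, the theorem of Pich\'or and Rudnicki \cite{PR}.

The goal of this note is to prove the theorem of \cite{DDGW} directly, without
calling on any convergence theorem, for densities or otherwise. We keep the
local Doeblin bound, in its easiest form, and replace the rest of the Harris
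scheme by one observation. Since individuals grow at a positive speed, \emph{the
average of a measure solution over a time interval has a density}. Up to a
small error this density lies below a multiple of $N$, and the equation
preserves that bound. This controls the solution near $0$ and near $\infty$ for
all times. No estimate on the decay of $N$ or the growth of $\phi$ is needed,
and the singular part of the solution requires no separate treatment.

The other ingredients are classical. Subtracting a common lower bound is
Doeblin's idea, and such bounds are read off from Duhamel's formula in
\cite{CY,CGY}. Approximation of a density by densities below $CN$ is familiar
from the entropy method \cite{MMP,Perthame}, and time averaging is a common
device for Markov processes. Our contribution is the short proof that results
from combining them.

Section~\ref{sec:model} fixes the assumptions and verifies the standard
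properties of the solution semigroup. Section~\ref{sec:ineq} contains the two
estimates, and Section~\ref{sec:long} deduces the theorem.

\section{Description of the model}\label{sec:model}

\subsection{Preliminaries}
Let $\R_+=[0,\infty)$ and let $\M$ be the space of finite signed Borel measures
on $\R_+$. We write $\mu=\mu^+-\mu^-$ for the Jordan decomposition, and we
identify an integrable function with the measure of which it is the density.

A \emph{kernel operator} is a map $P\colon\M\to\M$ of the form
$P\mu(A)=\int P\delta_x(A)\dd\mu(x)$, where the measures $P\delta_x$ are
non-negative, have uniformly bounded mass and depend measurably on $x$. It
preserves order and satisfies $|P\mu|\le P|\mu|$. Time integrals of measures
are taken set by set, so they commute with kernel operators by Fubini's theorem.

\subsection{The model}
We assume that
\begin{align}
&B,g\text{ are bounded and continuous on }\R_+,\qquad B>0,\qquad g\ge g_0>0,
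  \label{as:1}\\
&k\ge0\text{ is Borel},\qquad k(x,y)=0\text{ for }x>y,\qquad
  \sup_{y}\int_0^y k(x,y)\dd x<\infty,\label{as:2}\\
&k\text{ is continuous and strictly positive on }\{0<x<y\}.\label{as:3}
\end{align}
The gain term defines a kernel operator $K$, with adjoint $K^*$:
\[
K\mu(x)=\int k(x,y)B(y)\dd\mu(y),\qquad
K^*f(y)=B(y)\int_0^y k(x,y)f(x)\dd x .
\]
As in \cite{DDGW}, the eigenelements are part of the setting; for their
existence, that paper refers to \cite{DG}. Thus we are given $\lambda>0$ and
functions $N,\phi$, with $gN$ and $\phi$ locally absolutely continuous on
$\R_+$, such that
\begin{align}
(gN)'+(B+\lambda)N&=KN\ \text{ a.e.},
  &&N(0)=0,\quad N>0\text{ on }(0,\infty),\quad \textstyle\int N=1,
  \label{eq:N}\\
-g\phi'+(B+\lambda)\phi&=K^*\phi\ \text{ a.e.},
  &&\phi>0,\quad \textstyle\int\phi N=1.\label{eq:phi}
\end{align}
For $\mu\in\M$ and a Borel set $A\subset\R_+$ we put
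\[
\norm{\mu}_A=\int_A\phi\dd|\mu|,\qquad \norm{\mu}=\norm{\mu}_{\R_+},\qquad
\M_\phi=\{\mu\in\M:\norm{\mu}<\infty\}.
\]
Note that $\norm{\cdot}_A$ is additive on non-negative measures.

\begin{remark}
The hypotheses of \cite{DDGW} imply \eqref{as:1}--\eqref{as:3}. They require in
addition that $B$ and $g$ be Lipschitz, that $k$ be bounded and continuous on
$\R_+^2$, and that $\int_0^yk(x,y)\dd x=2$ and $\int_0^yxk(x,y)\dd x=y$. Read
literally, boundedness of $k$ conflicts with the first of these identities as
$y\to0$. Our assumptions hold whichever of the two is relaxed near the origin.
An example is $g=B=1$ and $k(x,y)=2/y$ for $x<y$, with $\lambda=1$, $\phi=1$
and $N(x)=4xe^{-2x}$.
\end{remark}

\subsection{Measure solutions}
A \emph{measure solution} of \eqref{eq:gf} is a narrowly continuous map
$t\mapsto n_t\in\M$ such that, for all $t>0$ and
$\psi\in C^1_c([0,t]\times\R_+)$,
\begin{equation}\label{eq:weak}
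\int\psi(t,\cdot)\dd n_t-\int\psi(0,\cdot)\dd n^0
=\int_0^t\!\!\int\bigl(\partial_s\psi+g\partial_x\psi-B\psi+K^*\psi\bigr)
\dd n_s\dd s .
\end{equation}
This is the weak formulation of \cite{DDGW} after a cut-off in time. By the
uniform boundedness principle, the total variation of $n_t$ is locally bounded
in $t$.

Let $G(x)=\int_0^x1/g$ and $\Lambda(x)=\int_0^x(B+\lambda)/g$, and define
\[
X_t(x)=G^{-1}(G(x)+t),\qquad w_t(x)=e^{\Lambda(x)-\Lambda(X_t(x))},\qquad
T_t\delta_x=w_t(x)\,\delta_{X_t(x)} .
\]
Then $X_t$ is the flow of $\dot x=g(x)$, and the semigroup of kernel operators
$T_t$ describes growth with loss at rate $B+\lambda$. The following facts are
standard. We prove them so that nothing needs to be quoted.

\begin{proposition}\label{prop:S}
There is a semigroup $(S_t)_{t\ge0}$ of kernel operators that satisfies
Duhamel's formula
\begin{equation}\label{eq:duhamel}
S_t\mu=T_t\mu+\int_0^tT_{t-s}KS_s\mu\dd s
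\end{equation}
and has the following properties.
\begin{enumerate}
\item[(i)] Every measure solution satisfies $e^{-\lambda t}n_t=S_tn^0$. In
particular $S_tN=N$.
\item[(ii)] If $\mu\ge0$, then $\norm{S_t\mu}=\norm{\mu}$. Consequently, on
$\M_\phi$ the operator $S_t$ preserves $\int\phi\dd\mu$ and does not increase
$\norm{\mu}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the unweighted total variation norm, $T_t$ is a contraction and $K$ is
bounded. Picard iteration in \eqref{eq:duhamel} therefore defines $S_t$ as a
series of kernel operators, whose $j$th term has norm at most $(Ct)^j/j!$. By
Gronwall's lemma, $S_t\mu$ is the only locally bounded solution of
\eqref{eq:duhamel}. Uniqueness gives the semigroup property.

(i) For $f\in C^1_c(\R_+)$ let
$\psi(s,x)=e^{-\lambda s}w_{t-s}(x)f(X_{t-s}(x))$. This function has compact
support and equals $e^{\Lambda(x)-\lambda s}$ times a $C^1$ function of
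$G(x)-s$. Hence $\partial_s\psi+g\partial_x\psi-B\psi=0$, and \eqref{eq:weak}
says that $e^{-\lambda t}n_t$ solves \eqref{eq:duhamel} with $\mu=n^0$, tested
against $f$. Now use uniqueness. By \eqref{eq:N} and an integration by parts,
$e^{\lambda t}N$ is a measure solution, so $S_tN=N$.

(ii) By \eqref{eq:phi}, the derivative of $r\mapsto w_r(x)\phi(X_r(x))$ is
$-w_r(x)K^*\phi(X_r(x))$ for a.e.\ $r$. Integrating in $r$ and $x$, we get
\[
\norm{T_\tau\rho}+\int_0^\tau\norm{KT_r\rho}\dd r=\norm{\rho}
\qquad(\rho\ge0,\ \tau\ge0).
\]
Let $v_t=S_t\delta_x$. Insert \eqref{eq:duhamel} into both terms on the left
below, and apply this identity with $(\rho,\tau)=(\delta_x,t)$ and
$(\rho,\tau)=(Kv_s,t-s)$. By Tonelli's theorem,
\[
\norm{v_t}+\int_0^t\norm{Kv_r}\dd r=\phi(x)+\int_0^t\norm{Kv_s}\dd s .
\]
The integral is finite: since fragmentation does not increase size, the Picard
series shows that $v_s$ and $Kv_s$ are carried by $[0,X_s(x)]$. Thus
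$\norm{S_t\delta_x}=\phi(x)$, and we integrate against $\mu$. For signed $\mu$,
apply the result to $\mu^+$ and $\mu^-$.
\end{proof}

\section{Contraction inequality and tail estimate}\label{sec:ineq}

The first estimate says that $S_1$ strictly contracts measures of zero weighted
mass, up to an error coming from very small and very large sizes.

\begin{proposition}\label{prop:contraction}
For every compact interval $I\subset(0,\infty)$ there is $c>0$ such that
\begin{equation}\label{eq:contraction}
\norm{S_1u}\le(1-c)\norm{u}+2c\norm{u}_{I^c}
\end{equation}
for all $u\in\M_\phi$ with $\int\phi\dd u=0$.
\end{proposition}

\begin{proof}
Write $I=[a,b]$ and let $J=[a/3,a/2]$. The density of $KT_s\delta_y$ at $x$ is
\[
w_s(y)\,B(X_s(y))\,k(x,X_s(y)).
\]
Since $X_s(y)\ge y$, this is continuous and positive for $(s,x,y)$ in the
compact set $[0,1]\times J\times I$. So it is at least $\gamma\phi(y)$ there,
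for some $\gamma>0$. For $\mu\ge0$, formula \eqref{eq:duhamel} gives first
$S_s\mu\ge T_s\mu$ and then
\[
S_1\mu\ge\int_0^1T_{1-s}KT_s\mu\dd s\ge\norm{\mu}_I\,\sigma,
\qquad\text{where}\quad\sigma=\gamma\int_0^1T_{1-s}\one_J\dd s .
\]
Put $c=\norm{\sigma}\in(0,\infty)$.

As $\int\phi\dd u=0$, we have $\norm{u^\pm}=\frac12\norm{u}$, and therefore
$\norm{u^\pm}_I\ge\beta:=\frac12\norm{u}-\norm{u}_{I^c}$. Whatever the sign of
$\beta$, the two measures $S_1u^\pm-\beta\sigma$ are then non-negative. By
Proposition~\ref{prop:S}(ii), each has norm $\frac12\norm{u}-c\beta$. Their
difference is $S_1u$, so $\norm{S_1u}\le\norm{u}-2c\beta$, which is
\eqref{eq:contraction}.
\end{proof}

The second estimate makes the error term small on average, uniformly in time.

\begin{proposition}\label{prop:tail}
For every $\mu\in\M_\phi$ and $\eps>0$ there is a compact interval
$I\subset(0,\infty)$ such that
\begin{equation}\label{eq:tail}
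\int_t^{t+1}\norm{S_s\mu}_{I^c}\dd s\le\eps\qquad\text{for all }t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Since $|S_s\mu|\le S_s|\mu|$, we may assume $\mu\ge0$. Let
$\bar\mu=\int_0^1S_s\mu\dd s$, so that $\norm{\bar\mu}=\norm{\mu}<\infty$.
Integrating \eqref{eq:duhamel} over $t\in[0,1]$ gives
\[
\bar\mu\le\int_0^1T_s(\mu+K\bar\mu)\dd s .
\]
A characteristic $s\mapsto X_s(x)$ has speed at least $g_0$, so it spends zero
time in any Lebesgue null set. The right-hand side therefore vanishes on null
sets, and $\bar\mu$ has a density $f$.

Since $N>0$ a.e., dominated convergence gives $C>0$ such that $h=(f-CN)^+$
satisfies $\norm{h}\le\eps/2$. From $f\le CN+h$ and Proposition~\ref{prop:S} we
obtain
\[
\int_t^{t+1}S_s\mu\dd s=S_tf\le CN+S_th,\qquad \norm{S_th}\le\eps/2 .
\]
It remains to choose $I$ so that $C\norm{N}_{I^c}\le\eps/2$.
\end{proof}

\section{Long-time asymptotics}\label{sec:long}

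The two estimates combine to give the convergence theorem of \cite{DDGW}.

\begin{theorem}\label{thm:main}
Assume \eqref{as:1}--\eqref{as:3}, and let $(\lambda,N,\phi)$ be as in
\eqref{eq:N}--\eqref{eq:phi}. Let $n^0\in\M_\phi$, possibly signed, and let $n$
be a measure solution of \eqref{eq:gf}. Then
\[
\lim_{t\to\infty}\int_{\R_+}\phi\dd\bigl|e^{-\lambda t}n_t-m_0N\bigr|=0,
\qquad\text{where}\quad m_0=\int_{\R_+}\phi\dd n^0 .
\]
\end{theorem}

\begin{proof}
Let $u_t=e^{-\lambda t}n_t-m_0N$. By Proposition~\ref{prop:S}, we have
$u_t=S_tu_0$ and $\int\phi\dd u_t=0$, and $\norm{u_t}$ decreases to a limit
$\ell\ge0$. Given $\eps>0$, take $I$ from Proposition~\ref{prop:tail} with
$\mu=u_0$, and then $c$ from Proposition~\ref{prop:contraction}. Apply
\eqref{eq:contraction} to $u_s$, integrate over $s\in[t,t+1]$ and use
\eqref{eq:tail}:
\[
\int_t^{t+1}\norm{u_{s+1}}\dd s\le(1-c)\int_t^{t+1}\norm{u_s}\dd s+2c\eps .
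\]
Letting $t\to\infty$ gives $\ell\le(1-c)\ell+2c\eps$, that is, $\ell\le2\eps$.
Hence $\ell=0$.
\end{proof}

\begin{remark}
This is Theorem~4.1 in the arXiv version of \cite{DDGW}. The formula displayed
there omits the factor $e^{-\lambda t}$. That factor appears in its proof, and
the solution $e^{\lambda t}N$ shows that it is needed. The condition
$\norm{n^0}<\infty$ is implicit there, since it says exactly that $m_0$ is well
defined and finite.
\end{remark}

\section*{Conclusion}

Once the eigenelements are given, convergence for measure data follows from two
uses of Duhamel's formula. Bounding it from below produces cancellation, and
averaging it in time controls the tails. Positivity and continuity of $k$ enter
only in the first step, and conservation of size at division is never used.

The argument gives no rate, because the interval $I$, and with it the constant
$c$, depends on the datum and on $\eps$. Some limitation of this kind is to be
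expected: for a class of bounded division rates, Bernard and Gabriel \cite{BG}
showed that uniform exponential convergence fails in the norm with weight
$\phi$. For rates in stronger norms, under further assumptions, we refer to
\cite{BCGM,CGY,VW}.

\begin{thebibliography}{99}

\bibitem{BCGM}
V.~Bansaye, B.~Cloez, P.~Gabriel, and A.~Marguet.
\newblock A non-conservative Harris ergodic theorem.
\newblock arXiv:1903.03946.

\bibitem{BG}
\'E.~Bernard and P.~Gabriel.
\newblock Asymptotic behavior of the growth-fragmentation equation with bounded
fragmentation rate.
\newblock {\em J. Funct. Anal.}, 272(8):3455--3485, 2017.

\bibitem{CGY}
J.~A. Ca\~nizo, P.~Gabriel, and H.~Yolda\c{s}.
\newblock Spectral gap for the growth-fragmentation equation via Harris's
theorem.
\newblock {\em SIAM J. Math. Anal.}, 53(5):5185--5214, 2021.

\bibitem{CY}
J.~A. Ca\~nizo and H.~Yolda\c{s}.
\newblock Asymptotic behaviour of neuron population models structured by
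elapsed-time.
\newblock arXiv:1803.07062.

\bibitem{DDGW}
T.~D\k{e}biec, M.~Doumic, P.~Gwiazda, and E.~Wiedemann.
\newblock Relative entropy method for measure solutions of the
growth-fragmentation equation.
\newblock {\em SIAM J. Math. Anal.}, 50(6):5811--5824, 2018. arXiv:1804.03538.

\bibitem{DG}
M.~Doumic and P.~Gabriel.
\newblock Eigenelements of a general aggregation-fragmentation model.
\newblock {\em Math. Models Methods Appl. Sci.}, 20(5):757--783, 2010.

\bibitem{DFGM}
C.~D\"ull, J.~Z. Farkas, P.~Gwiazda, and A.~Marciniak-Czochra.
\newblock Asynchronous exponential growth for structured population models in
measure space.
\newblock arXiv:2607.00658, 2026.

\bibitem{Gabriel}
P.~Gabriel.
\newblock Measure solutions to the conservative renewal equation.
\newblock {\em ESAIM Proc. Surveys}, 62:68--78, 2018.

\bibitem{GW}
P.~Gwiazda and E.~Wiedemann.
\newblock Generalized entropy method for the renewal equation with measure data.
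\newblock {\em Commun. Math. Sci.}, 15(2):577--586, 2017.

\bibitem{HM}
M.~Hairer and J.~C. Mattingly.
\newblock Yet another look at Harris' ergodic theorem for Markov chains.
\newblock In {\em Seminar on Stochastic Analysis, Random Fields and
Applications VI}, volume~63 of {\em Progr. Probab.}, pages 109--117.
Birkh\"auser, Basel, 2011.

\bibitem{KS}
A.~Kulik and M.~Scheutzow.
\newblock A coupling approach to Doob's theorem.
\newblock arXiv:1407.8353.

\bibitem{MMP}
P.~Michel, S.~Mischler, and B.~Perthame.
\newblock General relative entropy inequality: an illustration on growth models.
\newblock {\em J. Math. Pures Appl. (9)}, 84(9):1235--1260, 2005.

\bibitem{Perthame}
B.~Perthame.
\newblock {\em Transport equations in biology}.
\newblock Frontiers in Mathematics. Birkh\"auser, Basel, 2007.

\bibitem{PR}
K.~Pich\'or and R.~Rudnicki.
\newblock Continuous Markov semigroups and stability of transport equations.
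\newblock {\em J. Math. Anal. Appl.}, 249(2):668--685, 2000.

\bibitem{VW}
D.~Villemonais and A.~R. Watson.
\newblock A quasi-stationary approach to the long-term asymptotics of the
growth-fragmentation equation.
\newblock {\em Ann. Appl. Probab.}, 35(2):1233--1297, 2025.

\end{thebibliography}

\end{document}
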